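\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,paralist}
\usepackage[margin=2.3cm]{geometry}

\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\scrP}{\mathcal{P}}
\newcommand{\scrQ}{\mathcal{Q}}
\newcommand{\scrC}{\mathcal{C}}
\DeclareMathOperator{\Aut}{Aut}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{construction}[equation]{Construction}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}

\title{Many Strongly Regular Graphs With the Parameters of Polar Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a switching for the collinearity graph of any finite classical polar space of rank at least $3$ which makes independent changes on almost all of the $v$ vertices. It yields at least $v^{(1/6-o(1))v}$ pairwise non-isomorphic strongly regular graphs with the same parameters, and $\exp(\Omega(v\log^2 v))$ of them if the field is fixed. The previous lower bound for general polar spaces was of the form $\exp(O(\sqrt{v}\log v))$. Our count also disproves a conjecture of Ferber, Jain and Zhao on the number of Hadamard matrices.
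\end{abstract}

\section{Introduction}

The collinearity graphs of finite classical polar spaces are usually not determined by their parameters. Over $\bbF_2$, Abiad and Haemers \cite{AH} and Barwick, Jackson and Penttila \cite{BJP} found other graphs with these parameters by Godsil-McKay switching. Ihringer \cite{I} gave a switching for all polar spaces of rank $d\geq3$ over all fields $\bbF_q$, and showed that it produces a new graph; see \cite{IM,IS} for later explanations in terms of linear algebra. He asked whether there are at least $q^{q^{d-2}}$ such graphs, and whether one can do better. Brouwer, Ihringer and Kantor \cite[Section 7]{BIK} replaced one generator by a symmetric design. With $[d]=(q^d-1)/(q-1)$, they obtained at least $[d]!/|P\Gamma L(d,q)|^2$ graphs. This is the best bound known to us that covers all types of polar spaces. Its logarithm is $O(\sqrt{v_0}\log v_0)$, where $v_0$ is the number of vertices.

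We give a switching (Construction \ref{constr:main}) which contains those of \cite{I} and \cite{BIK} as special cases. It shows that the number $N$ of isomorphism classes of strongly regular graphs with the parameters of a polar space of rank $d\geq3$ satisfies
\[
 \log_q N\;\geq\;(1-o(1))\left(\frac{d^2}{2q}+d-2\right)v_0\qquad\text{as } v_0\to\infty .
\]
This holds uniformly in $q$, $d$ and the type; Theorem \ref{thm:count} has an explicit form. In particular $N\geq v_0^{(1/6-o(1))v_0}$, and $\log N=\Omega(v_0\log^2v_0)$ for fixed $q$. The condition $d\geq 3$ cannot be dropped. We do not prove a matching upper bound.

The proof has two parts. First, the points outside a generator split into affine spaces, and we show that each of these can be replaced by an arbitrary affine design, independently of the others. Gluing affine designs into strongly regular graphs is an idea of Wallis \cite{W} and Fon-Der-Flaass \cite{F}. Muzychuk \cite{M} glued them along the lines of a linear space, which is close to our construction for hyperbolic quadrics. Kabanov \cite{Kab} used them for the parameters of $Sp(2d,q)$, so for those parameters our contribution is the count. We glue along generalized quadrangles, and this covers all types. Second, we count affine designs. The recursion that we use is a variant of classical constructions, see \cite{J,Kan,LLT}, but we make independent choices in all of its branches. This is the source of the second logarithm. It also gives $2^{\Omega(n\log^2n)}$ Hadamard matrices of order $n=2^m$, whereas Ferber, Jain and Zhao \cite{FJZ} conjectured that there are only $2^{O(n\log n)}$.

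Section \ref{sec:prelim} collects notation and standard facts. The switching is in Section \ref{sec:switching}, and isomorphism classes are counted in Section \ref{sec:noniso}. Section \ref{sec:rank2} deals with rank $2$, where we find exponentially many graphs for $U(5,q)$. Section \ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

\subsection{Projective Spaces and Simplex Codes}

All dimensions are vector space dimensions. The number of points, and of hyperplanes, of $\bbF_q^m$ is $[m]=(q^m-1)/(q-1)$. The number of subspaces of codimension $2$ is $\gauss{m}{2}=[m][m-1]/(q+1)$.

It is convenient to describe affine designs as codes. Take $[m]$ alphabets, each of size $q$. A \emph{simplex code of dimension $m$} is a subset $C$ of their product such that $|C|=q^m$ and any two different words of $C$ agree in exactly $[m-1]$ coordinates. No linearity is assumed. The classical example comes from the affine space of dimension $m$: the coordinates are the parallel classes of hyperplanes, and the word of a point lists the hyperplanes through it. We write $b_m$ for the number of simplex codes of dimension $m$ in a fixed product of alphabets. Here different subsets count as different codes. Clearly $b_1=1$.

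The following fact is well known.

\begin{lemma}\label{lem:oa}
Let $C$ be a simplex code of dimension $m\geq2$. Exactly $q^{m-1}$ words have a prescribed symbol in a given coordinate. Exactly $q^{m-2}$ words have prescribed symbols in two given coordinates.
\end{lemma}
\begin{proof}
Put $n=[m]$ and $a=[m-1]$. Then $n-1=qa$, $|C|-1=(q-1)n$ and $1+(q-1)a=|C|/q$. The number of $(x,y,i)$ with $x,y\in C$ and $x_i=y_i$ is
\[
 |C|\bigl(n+(|C|-1)a\bigr)=n|C|^2/q .
\]
The number of $(x,y,i,j)$ with $i\neq j$, $x_i=y_i$ and $x_j=y_j$ is
\[
 |C|\bigl(n(n-1)+(|C|-1)a(a-1)\bigr)=n(n-1)|C|^2/q^2 .
\]
By the Cauchy-Schwarz inequality, each $i$ contributes at least $|C|^2/q$ to the first number and each $(i,j)$ contributes at least $|C|^2/q^2$ to the second. So equality holds throughout, which means that the symbols and the pairs of symbols are equally distributed.
\end{proof}

\subsection{Polar Spaces}

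We refer to \cite{BvM,PT} for the facts in this subsection. Let $\bbP_d$ be one of the polar spaces
\[
 O^+(2d,q),\quad U(2d,q),\quad Sp(2d,q),\quad O(2d+1,q),\quad U(2d+1,q),\quad O^-(2d+2,q)
\]
of rank $d\geq 2$ over $\bbF_q$, where $q$ is a square in the unitary cases. Put $e=0,\frac12,1,1,\frac32,2$, respectively, and $t=q^e$. The subspaces of $\bbP_d$ are called \emph{isotropic}, and those of dimension $d$ are the \emph{generators}. The collinearity graph $\Gamma_0$ of $\bbP_d$ is strongly regular with parameters
\begin{align*}
 v_0&=[d](tq^{d-1}+1), & k_0&=[d]-1+[d-1]tq^{d-1},\\
 \lambda_0&=[d]-2+[d-2]tq^{d-1}, & \mu_0&=[d-1](tq^{d-2}+1).
\end{align*}
We write $N(\bbP_d)$ for the number of isomorphism classes of strongly regular graphs with these parameters.

\begin{lemma}\label{lem:polar}
\begin{compactenum}[i.]
\item An isotropic $(d-1)$-space lies in $t+1$ generators.
\item If $M$ is a generator and $x$ is a point outside $M$, then $x^\perp\cap M$ is a hyperplane of $M$, and $\langle x,x^\perp\cap M\rangle$ is the only generator on $x$ that meets $M$ in a hyperplane.
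\item If $K$ is an isotropic $(d-2)$-space, then the isotropic $(d-1)$-spaces on $K$ and the generators on $K$ are the points and lines of a generalized quadrangle $\scrQ_K$ of order $(q,t)$. Two points $\langle K,x\rangle$ and $\langle K,y\rangle$ of $\scrQ_K$ are collinear if and only if $x\in y^\perp$.
\end{compactenum}
\end{lemma}

In a generalized quadrangle of order $(q,t)$, a point outside a line is collinear with exactly one point of that line. Let $a^\perp$ be the set of points collinear with $a$, including $a$. For $a\neq b$, the set $a^\perp\cap b^\perp$ consists of the $q+1$ points of the line $ab$ if $a$ and $b$ are collinear, and it has $t+1$ points otherwise.

\section{Switching Around a Generator}\label{sec:switching}

Let $d\geq3$ and fix a generator $M$ of $\bbP_d$. Let $\scrP$ be the set of generators $P$ for which $H_P:=P\cap M$ is a hyperplane of $M$. By Lemma \ref{lem:polar}, each hyperplane of $M$ equals $H_P$ for exactly $t$ elements $P\in\scrP$, and the sets $P\setminus M$ partition the points outside $M$.

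Let $K$ be a $(d-2)$-space in $M$. Then $M$ is a line of $\scrQ_K$, and its points are the $q+1$ hyperplanes of $M$ on $K$. The other lines of $\scrQ_K$ that meet this line are the $P\in\scrP$ with $K\subseteq H_P$. For such a $P$, let $\Omega_{P,K}$ be the set of the $q$ points of $\scrQ_K$ on the line $P$ other than $H_P$. For fixed $K$, the sets $\Omega_{P,K}$ partition the points of $\scrQ_K$ outside the line $M$.

\begin{construction}\label{constr:main}
For each $P\in\scrP$ choose a simplex code
\[
 C_P\subseteq\prod_K\Omega_{P,K}
\]
of dimension $d-1$, where $K$ runs through the $[d-1]$ hyperplanes of $H_P$. Write $\scrC=(C_P)_{P\in\scrP}$, and write $x_K$ for the $K$-coordinate of a word $x$. Choose also a symmetric $2$-$([d],[d-1],[d-2])$ design on the points of $M$, and a bijection $\varphi$ from the hyperplanes of $M$ to its blocks.

The vertex set of the graph $\Gamma(\scrC,\varphi)$ is the disjoint union of the points of $M$ and the codes $C_P$. Adjacency is defined as follows.
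\begin{compactenum}[i.]
\item The set $M$ is a clique, and so is each $C_P$.
\item A point $x\in M$ and a word $y\in C_P$ are adjacent if and only if $x\in H_P^\varphi$.
\item For $P\neq P'$, words $x\in C_P$ and $y\in C_{P'}$ are adjacent if and only if $H_P\neq H_{P'}$ and $x_K$ is collinear with $y_K$ in $\scrQ_K$, where $K=H_P\cap H_{P'}$.
\end{compactenum}
\end{construction}

\begin{rem}
Identify each point $x\in P\setminus M$ with the word $(\langle K,x\rangle)_K$. This gives the classical simplex code of the affine space $P\setminus M$. With these codes we obtain $\Gamma_0$ if $\varphi$ is the identity, and the graphs of \cite[Section 7]{BIK} for general $\varphi$. The graphs of \cite{I} arise by fixing one hyperplane $L$ of $M$, permuting symbols in the $t$ classical codes with $H_P=L$, and letting $\varphi$ permute the other hyperplanes of $M$ suitably. In contrast, we may replace all $t[d]$ codes by arbitrary ones.
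\end{rem}

\begin{theorem}\label{thm:construction}
For every choice of $\scrC$ and $\varphi$, the graph $\Gamma(\scrC,\varphi)$ is strongly regular with parameters $(v_0,k_0,\lambda_0,\mu_0)$.
\end{theorem}

We fix $\scrC$ and $\varphi$ and split the proof into lemmas. We often use $[d]=[d-1]+q^{d-1}$ and $[d]-1=q[d-1]$.

\begin{lemma}\label{lem:matching}
Let $P,P'\in\scrP$ with $H_P\neq H_{P'}$, and put $K=H_P\cap H_{P'}$. Collinearity in $\scrQ_K$ is a bijection between $\Omega_{P,K}$ and $\Omega_{P',K}$. Each word of $C_P$ has $q^{d-2}$ neighbors in $C_{P'}$. Two words of $C_P$ have the same neighbors in $C_{P'}$ if they agree at $K$, and no common neighbor in $C_{P'}$ otherwise.
\end{lemma}
\begin{proof}
The lines $P$ and $P'$ of $\scrQ_K$ are disjoint, so collinearity is a bijection between their points. It matches $H_P$ with $H_{P'}$, which proves the first claim. Hence the neighbors of $x\in C_P$ in $C_{P'}$ are the words with one prescribed $K$-coordinate, and this coordinate depends bijectively on $x_K$. Now apply Lemma \ref{lem:oa}.
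\end{proof}

\begin{lemma}\label{lem:degree}
There are $v_0$ vertices, and each has $k_0$ neighbors.
\end{lemma}
\begin{proof}
The number of vertices is $[d]+t[d]q^{d-1}$. A point of $M$ lies in $[d-1]$ blocks, so its degree is $[d]-1+[d-1]tq^{d-1}$. By Lemma \ref{lem:matching}, the degree of a word is
\[
 [d-1]+(q^{d-1}-1)+([d]-1)tq^{d-2}=k_0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:M}
Let $x\in M$ and let $y$ be another vertex. Then $x$ and $y$ have $\lambda_0$ common neighbors if they are adjacent, and $\mu_0$ otherwise.
\end{lemma}
\begin{proof}
If $y\in M$, then $x$ and $y$ lie in $[d-2]$ blocks, and the number is $[d]-2+[d-2]tq^{d-1}=\lambda_0$.

Let $y\in C_P$. Each hyperplane $H\neq H_P$ of $M$ with $x\in H^\varphi$ contributes $tq^{d-2}$ common neighbors by Lemma \ref{lem:matching}. The remaining common neighbors lie in $M\cup C_P$. If $x\in H_P^\varphi$, then the total is
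\[
 ([d-1]-1)tq^{d-2}+([d-1]-1)+(q^{d-1}-1)=\lambda_0 .
\]
If $x\notin H_P^\varphi$, then it is $[d-1]tq^{d-2}+[d-1]=\mu_0$.
\end{proof}

\begin{lemma}\label{lem:sameP}
Two different words $x,y\in C_P$ have $\lambda_0$ common neighbors.
\end{lemma}
\begin{proof}
There are $[d-1]+q^{d-1}-2=[d]-2$ common neighbors in $M\cup C_P$. The words agree at $[d-2]$ coordinates $K$. For each such $K$ there are $qt$ generators $P'\in\scrP$ with $H_P\cap H_{P'}=K$. By Lemma \ref{lem:matching}, each of these contributes $q^{d-2}$ common neighbors, and there are no others.
\end{proof}

\begin{lemma}\label{lem:sameH}
Let $x\in C_P$ and $y\in C_{P'}$, where $P\neq P'$ and $H_P=H_{P'}$. Then $x$ and $y$ have $\mu_0$ common neighbors.
\end{lemma}
\begin{proof}
Put $H=H_P$. There are $[d-1]$ common neighbors in $M$. Any other common neighbor lies in a code $C_R$ for which $K=H_R\cap H$ is a hyperplane of $H$. Fix one of the $[d-1]$ possible $K$.

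The points $x_K$ and $y_K$ of $\scrQ_K$ lie on different lines through $H$, so they are not collinear. Hence $x_K^\perp\cap y_K^\perp$ consists of $H$ and $t$ further points. None of the latter is collinear with $H$, since such a point would lie on both $P$ and $P'$. So each of them lies in a unique $\Omega_{R,K}$, where $H_R\neq H$, and it is the $K$-coordinate of $q^{d-2}$ words of $C_R$. These words are exactly the common neighbors that belong to $K$. The total is $[d-1]+[d-1]tq^{d-2}=\mu_0$.
\end{proof}

\begin{lemma}\label{lem:diffH}
Let $x\in C_P$ and $y\in C_{P'}$, where $H_P\neq H_{P'}$. Then $x$ and $y$ have $\lambda_0$ common neighbors if they are adjacent, and $\mu_0$ otherwise.
\end{lemma}
\begin{proof}
Put $K=H_P\cap H_{P'}$. Two blocks of a symmetric design with our parameters meet in $[d-2]$ points, so there are $[d-2]$ common neighbors in $M$.

There are $t([d]-q-1)=tq^2[d-2]$ generators $R\in\scrP$ with $K\not\subseteq H_R$. For such an $R$, the spaces $H_R\cap H_P$ and $H_R\cap H_{P'}$ are different hyperplanes of $H_R$. So adjacency to $x$ and to $y$ prescribes two different coordinates of a word of $C_R$. By Lemma \ref{lem:oa}, $C_R$ contains $q^{d-3}$ common neighbors. Together these $R$ contribute $[d-2]tq^{d-1}$.

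Now let $K\subseteq H_R$. A word $z\in C_R$ is equal or adjacent to $x$ if and only if $z_K\in x_K^\perp$. Indeed, for $H_R\neq H_P$ this is the definition, for $R=P$ both statements are true, and in the remaining case both are false. The same holds for $y$. The set $x_K^\perp\cap y_K^\perp$ contains no point of the line $M$, because $H_P\neq H_{P'}$. So each of its points is the $K$-coordinate of exactly $q^{d-2}$ words in total.

If $x$ and $y$ are adjacent, then this set has $q+1$ points, and $x$ and $y$ are among the words counted. The number of common neighbors is
\[
 [d-2]+[d-2]tq^{d-1}+(q+1)q^{d-2}-2=\lambda_0 .
\]
Otherwise the set has $t+1$ points, neither $x$ nor $y$ is counted, and the number is
\[
 [d-2]+[d-2]tq^{d-1}+(t+1)q^{d-2}=[d-1]+[d-1]tq^{d-2}=\mu_0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Lemma \ref{lem:degree} gives $v_0$ and $k_0$. Each pair of different vertices occurs in the following table.
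\begin{center}
\begin{tabular}{l|ll}
 & adjacent & non-adjacent\\ \hline
at least one vertex in $M$ & Lemma \ref{lem:M} & Lemma \ref{lem:M}\\
words of $C_P$ and $C_{P'}$ with $H_P=H_{P'}$ & Lemma \ref{lem:sameP} & Lemma \ref{lem:sameH}\\
words of $C_P$ and $C_{P'}$ with $H_P\neq H_{P'}$ & Lemma \ref{lem:diffH} & Lemma \ref{lem:diffH}
\end{tabular}
\end{center}
The number of common neighbors is $\lambda_0$ in the first column and $\mu_0$ in the second.
\end{proof}

\section{Non-Isomorphy}\label{sec:noniso}

In this section $\varphi$ is the identity on the hyperplanes of $M$, and we write $\Gamma(\scrC)$. Our main result is the following.

\begin{theorem}\label{thm:count}
For every finite classical polar space $\bbP_d$ of rank $d\geq3$ over $\bbF_q$,
\[
 \log_qN(\bbP_d)\;\geq\;\frac{v_0-[d]}{q}\left(\frac{(d-2)(d-5)}{2}+(d-2)\log_q(q!)-11\right).
\]
Consequently, as $v_0\to\infty$, uniformly in $q$, $d\geq 3$ and the type,
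\[
 \log_qN(\bbP_d)\geq(1-o(1))\left(\frac{d^2}{2q}+d-2\right)v_0
 \qquad\text{and}\qquad N(\bbP_d)\geq v_0^{(1/6-o(1))v_0}.
\]
For fixed $q$ we have $\log_qN(\bbP_d)\geq\bigl(\frac1{8q}-o(1)\bigr)v_0(\log_qv_0)^2$.
\end{theorem}

We first show that few choices of $\scrC$ give the same graph.

\begin{lemma}\label{lem:iso}
For $d\geq3$ we have
\[
 N(\bbP_d)\;\geq\;\frac{b_{d-1}^{\,t[d]}}{(v_0\cdot t!)^{[d]}\,(q!)^{\gauss d2}} .
\]
\end{lemma}
\begin{proof}
The numerator is the number of families $\scrC$. Fix a graph $G$ on $v_0$ vertices. By Theorem \ref{thm:construction}, it suffices to show that the denominator bounds the number of $\scrC$ for which there is an isomorphism $\theta\colon\Gamma(\scrC)\to G$. For each $(d-2)$-space $K$ in $M$, fix in advance some $P_K\in\scrP$ that contains $K$. We reconstruct $\scrC$ from $G$ and three pieces of data.

The first is the restriction of $\theta$ to $M$, for which there are at most $v_0^{[d]}$ possibilities. Let $H$ be a hyperplane of $M$, and consider the vertices outside $\theta(M)$ whose set of neighbors in $\theta(M)$ is $\theta(H)$. They induce a graph whose connected components are the $t$ sets $\theta(C_P)$ with $H_P=H$.

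The second says, for each $H$, which component belongs to which $P$. There are $(t!)^{[d]}$ possibilities. Now all sets $\theta(C_P)$ are known. By Lemma \ref{lem:matching}, the edges of $G$ determine the partition of $\theta(C_{P_K})$ into $q$ classes according to the $K$-coordinate.

The third says, for each $K$, which class belongs to which symbol of $\Omega_{P_K,K}$. There are $(q!)^{\gauss d2}$ possibilities. Let $P\in\scrP$ contain $K$, with $H_P\neq H_{P_K}$. By Lemma \ref{lem:matching}, the $K$-coordinate of a vertex of $\theta(C_P)$ is the unique symbol of $\Omega_{P,K}$ that is collinear with the $K$-coordinate of its neighbors in $\theta(C_{P_K})$. Repeating this step with one such $P$ in place of $P_K$ covers the remaining generators of $\scrP$ on $K$. So all coordinates of all words are known, and with them $\scrC$.
\end{proof}

It remains to count simplex codes.

\begin{lemma}\label{lem:recursion}
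Let $m\geq2$ and $n=[m-1]$. Then $b_m\geq\bigl(n!\,(q!)^n\bigr)^{q-1}\,b_{m-1}^{\,q}$.
\end{lemma}
\begin{proof}
Let $m=2$. Choose a permutation $\pi_c$ of $\bbF_q$ for each $c\in\bbF_q^*$. The words
\[
 \bigl(x,\;y,\;(\pi_c(y+cx))_{c\in\bbF_q^*}\bigr),\qquad x,y\in\bbF_q,
\]
form a simplex code of dimension $2$, and the words with $x=0$ determine the $\pi_c$. Hence $b_2\geq(q!)^{q-1}$, as claimed.

Let $m\geq3$. There are $[m]=1+qn$ coordinates; call one of them $0$. We make the following choices.
\begin{compactenum}[i.]
\item Partition the other coordinates into $n$ groups of size $q$.
\item For each group $S$, choose a simplex code $T_S$ of dimension $2$ on the coordinates $\{0\}\cup S$. For a symbol $a$ of coordinate $0$, let $T_S^a$ be the set of words of $T_S$ that have $a$ in this coordinate. By Lemma \ref{lem:oa}, $|T_S^a|=q$.
\item For each of the $q$ symbols $a$, choose a simplex code $D_a\subseteq\prod_ST_S^a$ of dimension $m-1$. Its coordinates are the groups and its alphabets are the sets $T_S^a$.
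\end{compactenum}
A word of $D_a$ consists of one word of $T_S^a$ for each $S$. These fit together to a word of length $[m]$. Let $C$ be the set of all $q^m$ words obtained in this way.

Different words of $T_S$ agree in exactly one coordinate. So two different words of $C$ from the same $D_a$ agree at $0$, on the whole of $[m-2]$ groups, and nowhere else. These are $1+q[m-2]=[m-1]$ coordinates. Two words from different $D_a$ differ at $0$ and agree exactly once in each of the $[m-1]$ groups. Thus $C$ is a simplex code.

The code $C$ determines all the choices. To see this, fix $a$ and consider the words of $C$ with $a$ in coordinate $0$. Each coordinate $i\in S$ partitions them in the same way as the coordinate $S$ partitions $D_a$. As $m-1\geq2$, Lemma \ref{lem:oa} shows that different groups give different partitions. This identifies the groups. Then $T_S$ is the projection of $C$ to $\{0\}\cup S$, and the codes $D_a$ can be read off.

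The number of partitions in the first step is $\prod_{i=1}^n\binom{qi-1}{q-1}$. This is at least $(n!)^{q-1}$, because $qi-j\geq i(q-j)$ for $1\leq j\leq q-1$. Therefore $b_m\geq(n!)^{q-1}b_2^{\,n}b_{m-1}^{\,q}$, and the bound for $b_2$ finishes the proof.
\end{proof}

\begin{lemma}\label{lem:bm}
For $m\geq2$ we have
\[
 \log_qb_m\;\geq\;q^{m-1}\left(\frac{(m-1)(m-4)}{2}+(m-1)\log_q(q!)-4\right).
\]
\end{lemma}
\begin{proof}
We have $[j]!\geq q^{(j-2)[j]}$ for all $j\geq1$. This is trivial for $j=1$. For $j\geq2$ it follows from $n!\geq(n/3)^n$ and $[j]\geq(q+1)q^{j-2}\geq3q^{j-2}$. Iterating Lemma \ref{lem:recursion} gives
\begin{align*}
 \log_qb_m&\geq\sum_{j=1}^{m-1}q^{m-1-j}(q-1)[j]\bigl(j-2+\log_q(q!)\bigr)\\
 &=q^{m-1}\sum_{j=1}^{m-1}(1-q^{-j})\bigl(j-2+\log_q(q!)\bigr).
\end{align*}
Now use $\sum_{j=1}^{m-1}(j-2)=(m-1)(m-4)/2$, $\log_q(q!)\leq q$ and $\sum_{j\geq1}q^{-j}(j+q)\leq4$.
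\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Put $w=(v_0-[d])/q=t[d]q^{d-2}$. By Lemma \ref{lem:bm},
\[
 t[d]\log_qb_{d-1}\geq w\left(\frac{(d-2)(d-5)}{2}+(d-2)\log_q(q!)-4\right).
\]
Next we bound the denominator in Lemma \ref{lem:iso}. We have $\log_qv_0\leq2d+2$ and $\log_q(t!)\leq2t$. Also $2d+4\leq5q^{d-2}$ for $d\geq3$. Hence
\[
 [d]\log_q(v_0\cdot t!)\leq t[d](2d+4)\leq5w,\qquad
 \gauss d2\log_q(q!)\leq[d][d-1]\leq2w .
\]
This proves the explicit bound.

Note that $v_0\to\infty$ if and only if $d+q\to\infty$, and that $[d]/v_0\to0$ in this case. Since $\log_q(q!)\geq q-q/\ln q$, the explicit bound is at least
\[
 (v_0-[d])\left(\frac{d^2}{2q}+d-2-O\Bigl(\frac d{\ln q}\Bigr)\right)
\]
with an absolute implied constant. The ratio of the error term to the main term is $O\bigl(q/((d+q)\ln q)\bigr)$, which tends to $0$. Finally, $v_0\leq4q^{2d}$ gives $2d\geq(1-o(1))\log_qv_0$. The last two claims follow from this and from $(d-2)/(2d)\geq1/6$.
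\end{proof}

\begin{cor}\label{cor:hadamard}
For $n=2^m$ there are at least $2^{(1/4-o(1))\,n(\log_2n)^2}$ Hadamard matrices of order $n$. In particular, the bound $2^{O(n\log n)}$ conjectured in \cite[Section 1.1]{FJZ} is false.
\end{cor}
\begin{proof}
Let $q=2$ and take $\{\pm1\}$ for all alphabets. List the words of a simplex code of dimension $m$ as rows and add a column of ones. Any two rows then agree in $[m-1]+1=n/2$ places, so the matrix is Hadamard. It determines the code, and Lemma \ref{lem:bm} applies.
\end{proof}

\section{Rank Two}\label{sec:rank2}

Theorem \ref{thm:count} has no analogue for all polar spaces of rank $2$, since $N(O^+(4,q))=1$ for $q\neq3$ \cite{S}. Every graph with the parameters of $O^-(6,q)$ comes from a generalized quadrangle \cite{CGS}. Van Dam and Guo \cite{DG} found new graphs for $Sp(4,q)$, $q\geq3$, and for $U(4,q)$ by changing the edges between the neighbors and the non-neighbors of a regular point. The remaining space is $U(5,q)$. Its points are not regular, but we show that their idea can be adapted. Among the open cases for non-geometric graphs, \cite{DG} lists only the dual order, so we do not claim that the existence of one such graph is new. Our point is their number.

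\begin{theorem}\label{thm:rank2}
For every square prime power $q$ we have $N(U(5,q))\geq\max\{2,\;2^{q-\sqrt q}/q^{13}\}$.
\end{theorem}

Put $r=\sqrt q$ and $\bar a=a^r$. Here $k_0=q(r^3+1)$, $\lambda_0=q-1$ and $\mu_0=r^3+1$. Let $h$ be a non-degenerate Hermitian form on $W=\bbF_q^3$. Then $Q(u)=h(u,u)$ is an elliptic quadratic form on $W\cong\bbF_r^6$. In this section, $\perp$ applied to subspaces of $W$ refers to $Q$. A \emph{spread} is a set of $r^3+1$ totally singular $2$-dimensional $\bbF_r$-subspaces which partition the non-zero singular vectors. The $1$-dimensional isotropic $\bbF_q$-subspaces of $W$ form a spread $\Sigma_0$.

\begin{construction}
Let $\Sigma$ be a spread. Let $Y$ be the set of all cosets in $W$ of the spaces $\ell^\perp$, $\ell\in\Sigma$, and let $Z=\{(u,b)\in W\times\bbF_q: b+\bar b=h(u,u)\}$. The graph $\Gamma_\Sigma$ on $\{p\}\cup Y\cup Z$ has the following edges.
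\begin{compactenum}[i.]
\item The vertex $p$ is adjacent to all of $Y$.
\item Different cosets of the same $\ell^\perp$ are adjacent.
\item A coset $A\in Y$ is adjacent to $(u,b)\in Z$ if $u\in A$.
\item Different $(u,b),(u',b')\in Z$ are adjacent if $b+\bar b'=h(u,u')$.
\end{compactenum}
\end{construction}

We have $\Gamma_{\Sigma_0}\cong\Gamma_0$. To see this, use the form $a\bar b'+b\bar a'-h(u,u')$ on triples $(a,u,b)\in\bbF_q\oplus W\oplus\bbF_q$. Then $p$ is $\langle(0,0,1)\rangle$, the coset $\{u:h(u,w)=\bar c\}$ is $\langle(0,w,c)\rangle$, and $(u,b)$ is $\langle(1,u,b)\rangle$.

\begin{lemma}\label{lem:spread}
The graph $\Gamma_\Sigma$ is strongly regular with the parameters of $\Gamma_0$. If $\Sigma\neq\Sigma_0$, then it is not isomorphic to $\Gamma_0$.
\end{lemma}
\begin{proof}
Each $\ell^\perp$ has $q$ cosets of size $r^4$, and each $u\in W$ occurs in $r$ elements of $Z$. So the order and the degrees are as in $\Gamma_{\Sigma_0}$. Two cosets of the same $\ell^\perp$ have $q-1$ common neighbors. Cosets of different spaces meet in $r^2$ vectors, so they have $1+r^3$ common neighbors. The vertex $p$ has $q-1$ common neighbors with a vertex of $Y$, and $r^3+1$ with a vertex of $Z$.

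For $(u,b),(u',b')\in Z$, the common neighbors in $Z$ do not depend on $\Sigma$. Those in $Y$ correspond to the $\ell\in\Sigma$ contained in $(u-u')^\perp$. If $u=u'$, then all $\ell$ qualify. Otherwise this space is a hyperplane, so it contains $r^2-1$ or $r-1$ non-zero vectors of each $\ell$. The number of $\ell$ inside it is therefore determined by its number of singular vectors. In both cases the count is the same as for $\Sigma_0$.

Let $z=(u,b)$ and let $A$ be a coset of $\ell^\perp$. Taking traces in $b+\bar b'=h(u,u')$ shows that $z$ has exactly one neighbor $(u',b')$ if $u'-u$ is non-zero and singular, and none otherwise. As $Q$ has Witt index $2$, all singular vectors of $\ell^\perp$ lie in $\ell$. Hence each of the other $r^3$ members of $\Sigma$ meets each coset of $\ell^\perp$ in exactly one vector. If $u\in A$, then the common neighbors of $z$ and $A$ correspond to the $q-1$ non-zero vectors of $\ell$. If $u\notin A$, then they are $r^3$ vertices of $Z$ and the coset $u+\ell^\perp$. So $\Gamma_\Sigma$ is strongly regular.

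Finally, let $\ell\in\Sigma\setminus\Sigma_0$. Then $\ell$ contains vectors $w,w'$ that are independent over $\bbF_q$, and $h(w,w')\neq0$ since $h$ has Witt index $1$. So $(w,0)$ and $(w',0)$ are non-adjacent common neighbors of the adjacent vertices $(0,0)$ and $\ell^\perp$. This does not happen in a generalized quadrangle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rank2}]
A non-isotropic point of $(W,h)$ lies in $q-r$ non-degenerate $2$-dimensional $\bbF_q$-subspaces, and no two of them share a non-zero singular vector. On each of them $Q$ is hyperbolic, and the members of $\Sigma_0$ inside it form one of its two reguli. We may replace any of these reguli by the opposite ones. This gives $2^{q-r}$ spreads, so $N(U(5,q))\geq2$ by Lemma \ref{lem:spread}.

Let $\Delta$ be the graph induced on $Z$, which is the same for all $\Sigma$. We claim that each automorphism of $\Delta$ extends to $\Gamma_0$. The maximal cliques of $\Delta$ are the lines of $U(5,q)$ not on $p$, each with its point in $Y$ removed. Two different such cliques are disjoint and joined by no edge if and only if the removed points coincide. This is because two disjoint lines of the quadrangle are joined by a matching with $q+1>2$ edges. So $\Delta$ determines the neighborhoods in $Z$ of the vertices of $Y$ in $\Gamma_0$. Two of these vertices are adjacent exactly when their neighborhoods in $Z$ are disjoint. The claim follows, and hence $v_0|\Aut\Delta|\leq|\Aut\Gamma_0|=|P\Gamma U(5,q)|\leq q^{13}$.

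Now fix a graph $G$. If $\theta\colon\Gamma_\Sigma\to G$ is an isomorphism, then $\theta(p)$ and $\theta|_Z$ determine the cosets in $Y$, and so they determine $\Sigma$. There are at most $v_0|\Aut\Delta|$ possibilities for this pair. Thus at most $q^{13}$ spreads give a graph isomorphic to $G$.
\end{proof}

\section{Open Problems}\label{sec:open}

We have not determined the order of magnitude of $\log N(\bbP_d)$.

\begin{question}
Is $\log N(\bbP_d)=\Theta(v_0\log^2v_0)$ for fixed $q$?
\end{question}

Theorem \ref{thm:count} is the lower half of this statement, and the upper half looks difficult. For $q=2$ and $n=2^m$ there are exactly $2^nn!\,b_m$ Hadamard matrices of order $n$. So by Lemma \ref{lem:iso}, a positive answer would show that the exponent in Corollary \ref{cor:hadamard} is sharp up to a constant factor. The best upper bound that we know for the number of Hadamard matrices is $2^{(1-c)n^2/2}$ for some $c>0$ \cite{FJZ}. Conversely, a larger lower bound for $b_m$ can be put directly into Lemma \ref{lem:iso}.

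The second logarithm in our bound appears only when $d$ is large compared to $q$.

\begin{question}
Is $\log N(\bbP_d)=O(v_0\log v_0)$ for fixed $d\geq3$ and $q\to\infty$?
\end{question}

\end{document}
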